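\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Sp}{\mathbb{S}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\spn}{span}

\title{Zero modes of the magnetic Hodge Laplacian on differential forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the kernel of the magnetic Hodge Laplacian on a closed oriented manifold, for all magnetic potentials at once. For a generic metric in dimension $n\ge5$ we extend Shigekawa's theorem to the degrees $2\le p\le n-2$: zero is an eigenvalue only if the magnetic field vanishes. In degree one, and for $2$-forms in dimension four, this fails on open sets of metrics. We identify the zero modes of degree one with differentials of local harmonic maps into surfaces. They occur with a nonzero field in every conformal class in dimension at least three, and they are simple for a generic metric. In dimension three and for analytic data, three independent ones force the manifold to be Seifert fibred or a connected sum of lens spaces and copies of $\Sp^1\times\Sp^2$.
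\end{abstract}

\tableofcontents

\section{Introduction and statement of results}

Throughout, $(M^n,g)$ is a closed, connected and oriented Riemannian manifold. A smooth real $1$-form $\alpha$, the \emph{magnetic potential}, defines the operators $d^\alpha=d+i\alpha\wedge$ and $\delta^\alpha=\delta-i\alpha\lrcorner$ on complex differential forms. We write $F=d\alpha$ for the \emph{magnetic field}. Egidi, Gittins, Habib and Peyerimhoff \cite{EGHP} introduced the \emph{magnetic Hodge Laplacian} and the \emph{magnetic Betti numbers}
$$\Delta^\alpha=d^\alpha\delta^\alpha+\delta^\alpha d^\alpha,\qquad b_p^\alpha(M)=\dim\ker\big(\Delta^\alpha|_{\Omega^p(M,\CC)}\big).$$
We call the elements of the kernel \emph{zero modes}. The first eigenvalue $\lambda^\alpha_{1,p}(M)$ on $p$-forms is positive exactly when $b_p^\alpha(M)=0$.

On functions, Shigekawa's theorem \cite{Sh} says that zero is an eigenvalue if and only if $\alpha$ can be gauged away. On forms the situation is less clear. Since $(d^\alpha)^2=iF\wedge$, there is no complex whose cohomology could compute $b_p^\alpha$. In \cite{EGHP}, a version of Shigekawa's theorem is obtained for Killing potentials on manifolds with a parallel form, and the authors raise the question of nonzero magnetic Betti numbers for potentials that cannot be gauged away. Examples on the round $3$-sphere were found in \cite{CGHP}. To our knowledge, no description of the kernel for general potentials has been available.

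\medskip

We prove the following results. The dimension is at least $3$, and sets of metrics carry the $C^\infty$ topology.
\begin{itemize}
\item[(a)] \emph{Shigekawa's theorem for forms.} If $n\ge5$, there is an open and dense set of metrics on $M$ such that, for \emph{every} potential $\alpha$ and all $2\le p\le n-2$,
$$b_p^\alpha(M)=\begin{cases}0&\text{if } d\alpha\not\equiv0,\\ \dim H^p(M;\CC_\alpha)&\text{if } d\alpha\equiv0,\end{cases}$$
where $\CC_\alpha$ is the flat line bundle defined by $\alpha$ (see Theorem \ref{thm:generic}).
\item[(b)] In degree one, a zero mode in a nonzero field is locally the differential of a harmonic map into a surface, on an open set whose closure contains the support of the field. Up to sign, the field is the pull-back of the curvature form of that surface (see Theorem \ref{thm:harm}).
\item[(c)] The range of degrees in (a) is optimal. On every $M$, a non-closed potential with $b_1^\alpha\neq0$ exists for some metric in each conformal class, and for an open set of metrics. If $b_1(M)\ge2$, it exists for all metrics (see Theorem \ref{thm:exist}). The conclusion of (a) also fails for $(n,p)=(4,2)$ (see Theorem \ref{thm:K3}).
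\item[(d)] For an open and dense set of metrics, $b_1^\alpha(M)\le1$ for every non-closed $\alpha$ (see Theorem \ref{thm:generic}).
\item[(e)] If a $3$-manifold has an analytic metric and a non-closed analytic potential with $b_1^\alpha\ge3$, then it is Seifert fibred or a connected sum of lens spaces and copies of $\Sp^1\times\Sp^2$. For smooth, nowhere vanishing fields we determine exactly which $3$-manifolds allow $b_1^\alpha\ge3$ (see Theorem \ref{thm:three}).
\end{itemize}
In particular, $\Sp^1$ and $\Sp^2$ are the only closed oriented manifolds on which a nonzero field never has a zero mode.

Several ideas are borrowed. Eells and Sampson \cite{ES} observed that the differential of a harmonic map is a bundle-valued harmonic form; what we add in (b) is the converse. The use of a conformal change in (c) is due to Eells and Ferreira \cite{EF}. Counting jets is a classical way to show that an overdetermined system is generically unsolvable, and \cite{KM} contains a Riemannian instance. The closest relative of (e) is the theorem of Baird and Wood \cite{BW} that a closed $3$-manifold with a nonconstant harmonic morphism to a surface is Seifert fibred.

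\section{Review of zero modes and magnetic Betti numbers}\label{sec:review}

We identify vectors and covectors by the metric, and we begin with the scalar case.

\begin{theorem}[Shigekawa \cite{Sh}]
We have $b_0^\alpha(M)\ne0$ if and only if $d\alpha=0$ and all periods of $\alpha$ lie in $2\pi\ZZ$.
\end{theorem}

Since $\delta^\alpha=\pm*d^\alpha*$, a form $\omega$ is a zero mode if and only if
\begin{equation}\label{eq:zero}
d^\alpha\omega=0,\qquad d^\alpha{*\omega}=0 .
\end{equation}
Thus $b_p^\alpha=b_{n-p}^\alpha$ (see \cite[Section 3.1]{EGHP}). A second application of $d^\alpha$ gives
\begin{equation}\label{eq:alg}
F\wedge\omega=0,\qquad F\wedge*\omega=0 .
\end{equation}
The system \eqref{eq:zero} is invariant under the local gauge transformations $(\alpha,\omega)\mapsto(\alpha-d\chi,e^{i\chi}\omega)$. If $F\equiv0$, Hodge theory gives $b_p^\alpha=\dim H^p(M;\CC_\alpha)$, which is independent of the metric. We are therefore concerned with non-closed potentials.

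The operator $d^\alpha+\delta^\alpha$ is of Dirac type, so the following form of unique continuation applies.

\begin{theorem}[B\"ar \cite{Ba}]\label{thm:baer}
The zero set of a nontrivial zero mode has finite $(n-2)$-dimensional Hausdorff measure. In particular, it has no interior.
\end{theorem}

\begin{example}[Surfaces]
On a surface of genus $\gamma$, a $1$-form is a zero mode if and only if its $(1,0)$-part and the conjugate of its $(0,1)$-part are holomorphic sections of two line bundles of degree $2\gamma-2$. Hence $b_1^\alpha(\Sp^2)=0$ for all $g$ and $\alpha$, and $b_1^\alpha\ge2\gamma-2$ in general.
\end{example}

\begin{example}[Seifert fibrations]
Let $M^3$ carry a circle action without fixed points and with nonzero Euler number. Denote its generator by $T$ and the projection to the quotient orbifold by $\pi:M\to\Sigma$. Choose a connection form $\eta$ with $d\eta$ nowhere zero and a metric $h$ on $\Sigma$. Put $g=\pi^*h+\eta^2$ and $\alpha=k\eta$ with $k\in\mathbb N$.

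Horizontal forms with $\mathcal L_T\omega=-ik\omega$ are forms on $\Sigma$ with values in the $k$-th power of an orbifold line bundle $L$, and $d^\alpha$ is their covariant exterior derivative. Orient $\Sigma$ so that $\deg L>0$. A holomorphic section $\omega$ of $K_\Sigma\otimes L^k$ satisfies $d^\alpha\omega=0$ and $*\omega=\pm i\eta\wedge\omega$. As $d\eta\wedge\omega=0$, it is a zero mode. By the orbifold Riemann--Roch theorem \cite{Kaw}, $b_1^{k\eta}(M)\to\infty$ as $k\to\infty$.

This imitates the construction of Erd\H{o}s and Solovej \cite{ErS} for the Dirac operator. On the round $\Sp^3$ it gives $b_1^{k\eta}\ge k-1$; the existence of zero modes for these potentials is shown in \cite[Section 4.1]{CGHP}. On the product of $M$ with a flat torus $\mathbb T^{n-3}$, all $b_p^\alpha$ with $1\le p\le n-1$ become arbitrarily large. So some condition on the metric is needed in (a) and (d).
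\end{example}

\section{Zero modes of degree one}

\subsection{A correspondence with harmonic maps}

We regard the tangent bundle of an oriented surface $(\Sigma,h)$ as a Hermitian line bundle and write $K\,dA$ for the curvature form of $\Sigma$.

\begin{theorem}\label{thm:harm}\leavevmode
\begin{itemize}
\item[(a)] Let $\phi:M\to\Sigma$ be smooth and let $e$ be a unit section of $\phi^*T\Sigma$. Define $\alpha$ and $\omega$ by
\begin{equation}\label{eq:frame}
\nabla e=i\alpha\,e,\qquad d\phi=\omega\,e .
\end{equation}
Then $d\alpha=-\phi^*(K\,dA)$, and $\omega$ is a zero mode of $\Delta^\alpha$ if and only if $\phi$ is harmonic.
\item[(b)] Conversely, let $\omega$ be a nontrivial zero mode of degree one for any potential $\alpha$, and put $M_\omega=\{\omega\wedge\bar\omega\ne0\}$. Near each point of $M_\omega$, the pair $(\alpha,\omega)$ is given by \eqref{eq:frame} for a harmonic submersion $\phi$ onto a surface. The field $d\alpha$ vanishes outside the closure of $M_\omega$.
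\end{itemize}
\end{theorem}

\begin{proof}
(a) The structure equations of $\Sigma$ read $d^\alpha\omega=0$ and $d\alpha=-\phi^*(K\,dA)$. The tension field of $\phi$ is $\tr\nabla d\phi=-(\delta^\alpha\omega)e$.

(b) On $M_\omega$ the real vectors annihilated by $\omega$ form a distribution of codimension two. It is integrable because $d\omega=-i\alpha\wedge\omega$. Let $\phi$ be the projection to a local leaf space. If $v$ is tangent to the leaves, then $\mathcal L_v\omega=-i\alpha(v)\omega$. Hence ${\rm Re}(\omega\otimes\bar\omega)$ and $\frac i2\omega\wedge\bar\omega$ descend to a metric and an area form, and $d\phi=\omega\,e$ for a unit section $e$. Write $\nabla e=i\alpha'e$. Then $(\alpha-\alpha')\wedge\omega=0$. Since $\alpha-\alpha'$ is real and $\omega\wedge\bar\omega\ne0$, we get $\alpha=\alpha'$, and $\phi$ is harmonic by the computation in (a).

On an open set where $\omega\ne0$ and $\omega\wedge\bar\omega=0$, a local gauge transformation makes $\omega$ real. The imaginary parts of \eqref{eq:zero} then give $\alpha\wedge\omega=0$ and $\alpha\lrcorner\omega=0$. So $\alpha=0$ in this gauge, and $F=0$. The last assertion now follows from Theorem \ref{thm:baer}.
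\end{proof}

\subsection{Multiple zero modes}

Let $n\ge3$, $F\not\equiv0$ and $b_1^\alpha\ge1$. By \eqref{eq:alg} and Theorem \ref{thm:baer}, $F$ has rank two wherever it is nonzero. Let $\DD\subset\RR^2$ be a disc and $W\subset\RR^{n-2}$ a ball. We call a chart $(z,w)$ with image $\DD\times W$ \emph{adapted} if $F=B(z)\,dz^1\wedge dz^2$ with $B\ne0$ on a dense subset of $\DD$. By Darboux's theorem, adapted charts cover $\{F\ne0\}$.

The indices $a,b,c$ run over $\{1,2\}$, repeated indices are summed, and
$$g^{ab}=\langle dz^a,dz^b\rangle,\qquad\tau^a={\rm div}\grad z^a.$$

\begin{proposition}\label{prop:mult}
In an adapted chart there is a gauge in which $\alpha$ and all zero modes of degree one are pulled back from $\DD$. Moreover:
\begin{itemize}
\item[(a)] If $b_1^\alpha\ge2$, then over some smaller disc there are smooth real functions $\Gamma^c_{ab}(z)$ and a smooth, nowhere zero, real symmetric matrix $Q_{ab}(z)$ such that
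\begin{equation}\label{eq:two}
\tau^c+\Gamma^c_{ab}g^{ab}=0,\qquad Q_{ab}g^{ab}=0 .
\end{equation}
\item[(b)] If $b_1^\alpha\ge3$, then $g^{ab}=\Lambda h^{ab}$ and $\tau^a=\Lambda X^a$ on the whole chart, where $\Lambda>0$ and $h^{ab},X^a$ depend only on $z$.
\end{itemize}
\end{proposition}

\begin{proof}
Choose a gauge with $\alpha=\alpha_a(z)dz^a$, and put $D_a=\partial_a+i\alpha_a$, so that $[D_1,D_2]=iB$. Let $\psi$ be a zero mode. By \eqref{eq:alg} we have $\psi=\psi_adz^a$, and \eqref{eq:zero} becomes
$$\partial_w\psi_a=0,\qquad D_1\psi_2=D_2\psi_1,\qquad g^{ab}D_a\psi_b+\tau^c\psi_c=0 .$$
This proves the first assertion.

Fix a nontrivial zero mode $\omega$. Let $\mathcal S_z$ be the span of the matrices $(g^{ab}(z,w))$, $w\in W$. There is a dense open subset of $\DD$ on which $B\ne0$, $\omega\wedge\bar\omega\ne0$, and $s=\dim\mathcal S_z$ is locally constant. We work over a small disc in this subset. By Theorem \ref{thm:harm}, the map $z$ is harmonic for some metric on the disc. This is the first equation in \eqref{eq:two}, with the Christoffel symbols of that metric. Consequently, for every zero mode $\psi$, the symmetric matrix
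$$R_{ab}=D_a\psi_b-\Gamma^c_{ab}\psi_c$$
is annihilated by $\mathcal S_z$.

If $s=3$, then $R=0$, and we put $Y=(\psi_1,\psi_2)$.

If $s=2$, then $R_{ab}=Q_{ab}\psi_3$ for a function $\psi_3$, where the real matrix $Q$ spans the annihilator of $\mathcal S_z$. It is invertible, being trace-free with respect to a definite form. The identity $[D_1,D_2]\psi_b=iB\psi_b$ shows that
$$Q_{2b}D_1\psi_3-Q_{1b}D_2\psi_3-iB\psi_b$$
is a combination of $\psi_1,\psi_2,\psi_3$ with real coefficients independent of $\psi$. We solve for $D_a\psi_3$ and put $Y=(\psi_1,\psi_2,\psi_3)$.

In both cases $Y$ solves a system $D_aY=C_aY$ of size $m=5-s$, where the matrices $C_a$ are independent of $\psi$ and have real trace. Suppose that $b_1^\alpha\ge m$. By Theorem \ref{thm:baer}, the system has $m$ independent solutions. Their Wronskian is nowhere zero and has logarithmic derivative $\tr C_a\,dz^a-im\alpha$. This form is closed, so $d\alpha=0$, a contradiction.

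Hence $b_1^\alpha\ge2$ implies $s\le2$, which gives (a). If $b_1^\alpha\ge3$, then $s=1$, so the vectors $(g^{ab},\tau^c)(z,w)$, $w\in W$, are mutually proportional. By continuity this holds for every $z\in\DD$, which gives (b).
\end{proof}

\section{A Shigekawa theorem for generic metrics}

\subsection{Counting jets}

We use the dimension theory of semialgebraic sets \cite[Section 2.8]{BCR}. Dimension does not increase under semialgebraic maps or under taking closures. The dimension of the source of a semialgebraic map is at most that of its image plus the largest dimension of a fibre.

\begin{lemma}\label{lem:jets}
Consider a system $A^i(x,y)\partial_iy=C(x,y)$ for an $\RR^m$-valued function $y$ of $x\in\RR^n$, with smooth semialgebraic coefficients. Let $Y_0\subset\RR^m$ be semialgebraic. Assume that for each $y_0\in Y_0$ there is a real covector $\xi\ne0$ such that the symbol $\xi_iA^i(0,y_0)$ has a kernel of dimension at most $\nu$. Then the $k$-jets at $0$ of solutions with $y(0)\in Y_0$ lie in a semialgebraic set of dimension at most
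$$\nu\,\frac{k^n}{n!}+O(k^{n-1}).$$
\end{lemma}

\begin{proof}
Let $\mathcal R_k$ be the semialgebraic set of $k$-jets with value in $Y_0$ that satisfy the system to order $k-1$. Two elements in one fibre of $\mathcal R_k\to\mathcal R_{k-1}$ differ by a homogeneous polynomial $h$ of degree $k$ with $A^i(0,y_0)\partial_ih=0$. Choose linear coordinates with $\xi=dx_1$ and write $h=\sum_jx_1^jh_j(x_2,\dots,x_n)$. Then $h_j$ determines $A^1h_{j+1}$. So the fibre has dimension at most
$$m\binom{k+n-2}{n-2}+\nu\binom{k+n-2}{n-1}.$$
Summation over $k$ gives the claim.
\end{proof}

\subsection{The vanishing theorem}

A field of rank $2r$ is put into normal form by $2r$ functions. We show that the zero modes in question then impose at least $2r+1$ equations on the metric.

\begin{theorem}\label{thm:generic}
Let $n\ge3$. There is an open and dense set $\mathcal G$ of metrics on $M$ such that, for every $g\in\mathcal G$ and every potential $\alpha$ with $d\alpha\not\equiv0$:
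\begin{itemize}
\item[(a)] $b_1^\alpha(M)=b_{n-1}^\alpha(M)\le1$;
\item[(b)] if $n\ge5$, then $b_p^\alpha(M)=0$ for all $2\le p\le n-2$.
\end{itemize}
\end{theorem}

\begin{proof}
Put $N=n(n+1)/2$. Suppose that $(g,\alpha)$ violates (a) or (b). We first show that near some point there are $2r$ functions $z^1,\dots,z^{2r}$ with independent differentials and with the following property. In any chart extending them, $g$ is part of a solution of one of finitely many universal systems to which Lemma \ref{lem:jets} applies with
\begin{equation}\label{eq:nu}
\nu=N-2r-1 .
\end{equation}

\emph{Violation of (a).} Here $r=1$, and we use Proposition \ref{prop:mult}(a). Since $n\ge3$, the map $g\mapsto\sigma=\sqrt{\det g}\;g^{-1}$ is a semialgebraic diffeomorphism of the cone of positive definite matrices. By \eqref{eq:two}, the unknown $y=(\sigma,\Gamma,Q)$ satisfies
$$\partial_i\sigma^{ic}+\Gamma^c_{ab}\sigma^{ab}=0,\qquad Q_{ab}\,\partial_3\sigma^{ab}=0,\qquad\partial_3\Gamma=0,\qquad\partial_3Q=0,$$
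and $Q\ne0$. For $\xi=dx^3$, the kernel of the symbol is given by $\dot\Gamma=0$, $\dot Q=0$ and the three independent equations $\dot\sigma^{31}=\dot\sigma^{32}=Q_{ab}\dot\sigma^{ab}=0$. This is \eqref{eq:nu}.

\emph{Violation of (b).} Let $\omega$ be a nontrivial zero mode of degree $p$. Define $A$ by $g(Av,v')=F(v,v')$. By Theorem \ref{thm:baer} and semicontinuity, there is an open set on which $\omega\ne0$, the field has constant rank $2r>0$, and $A$ has a constant number of distinct eigenvalues. The distinct nonzero ones are $\pm i\beta_1,\dots,\pm i\beta_s$, with smooth functions $\beta_j>0$. By Darboux's theorem and a gauge transformation, we may assume that $\alpha=\sum_{j\le r}z^{2j-1}dz^{2j}$.

The unknown is now $y=(g,\omega,\beta)$. It satisfies \eqref{eq:zero}, and also the algebraic equations \eqref{eq:alg} and
\begin{equation}\label{eq:minpol}
\mu(A)=0,\qquad\text{where }\ \mu(t)=t\prod\nolimits_j(t^2+\beta_j^2).
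\end{equation}
Our system consists of \eqref{eq:zero} and all first derivatives of the algebraic equations. The set $Y_0$ consists of the values that satisfy the algebraic equations, have $\omega\neq0$, and for which the $\pm i\beta_j$ are exactly the distinct nonzero eigenvalues of $A$.

Let $(\dot g,\dot\omega,\dot\beta)$ lie in the kernel of the symbol at a unit covector $\xi$. Write $\dot g=g(S\cdot,\cdot)$, let $S^{[p]}$ be the extension of $S$ to $p$-forms as a derivation, and put
\begin{equation}\label{eq:Sdot}
S\cdot\omega=\tfrac12(\tr S)\,\omega-S^{[p]}\omega .
\end{equation}
The variation of $*\omega$ is $*(\dot\omega+S\cdot\omega)$. So \eqref{eq:zero} gives $\xi\wedge\dot\omega=0$ and $\xi\lrcorner(\dot\omega+S\cdot\omega)=0$, that is,
$$\dot\omega=-\xi\wedge\big(\xi\lrcorner(S\cdot\omega)\big).$$
Since $F$ has constant coefficients, \eqref{eq:alg} gives $F\wedge\dot\omega=0$. The same argument applies to $*\omega$. Hence
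\begin{equation}\label{eq:S1}
F\wedge\xi\wedge\big(\xi\lrcorner(S\cdot\psi)\big)=0\qquad\text{for }\psi=\omega\text{ and }\psi=*\omega .
\end{equation}
Next, let $\lambda\ne0$ be an eigenvalue of $A$, with spectral projection $\pi_\lambda$. We have $\dot A=-SA$, so \eqref{eq:minpol} gives $\lambda\mu'(\lambda)\,\pi_\lambda S\pi_\lambda=\dot\mu(\lambda)\pi_\lambda$. Thus $S$ determines $\dot\beta$, and
\begin{equation}\label{eq:S2}
\pi_\lambda S\pi_\lambda\in\CC\,\pi_\lambda\qquad\text{for every eigenvalue }\lambda\ne0\text{ of }A .
\end{equation}
By Lemma \ref{lem:symbol} in the appendix, \eqref{eq:S1} and \eqref{eq:S2} impose at least $2r+1$ independent conditions on $S$ for a suitable $\xi$. This is \eqref{eq:nu}.

\emph{Conclusion.} Take an arbitrary chart $x$ centred at such a point, where we may arrange $z=0$. Complete $z$ to a chart by $n-2r$ of the functions $x^i$. The $k$-jet of $g$ in the chart $x$ is a polynomial function of its $k$-jet in the new chart and of the $(k+1)$-jet of $z$. By Lemma \ref{lem:jets} and \eqref{eq:nu}, it lies in a closed semialgebraic set $\mathcal B_k$, depending only on $n$ and $k$, with
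$$\dim\mathcal B_k\le(N-1)\frac{k^n}{n!}+O(k^{n-1}).$$
The space of all $k$-jets of metrics has dimension $N\binom{n+k}{n}$. So we can fix $k$ such that $\mathcal B_k$ has codimension greater than $n$.

Cover $M$ by finitely many compact subsets of charts. Let $\mathcal G$ be the set of metrics whose $k$-jets on these subsets avoid $\mathcal B_k$. It is open, and its elements satisfy (a) and (b).

For density it suffices to treat one chart. Consider the matrix polynomials $P$ of degree at most $k$ such that the $k$-jet of $g+P$ belongs to $\mathcal B_k$ at some point. They form the image of a subset of $\RR^n\times\mathcal B_k$ under a smooth map, and hence a null set. We add to $g$ a small $P$ outside this set, cut off away from the compact subset.
\end{proof}

\begin{corollary}
Let $n\ge5$, $g\in\mathcal G$ and $2\le p\le n-2$. Then $\lambda_{1,p}^\alpha(M)=0$ if and only if $d\alpha=0$ and $H^p(M;\CC_\alpha)\ne0$. If $b_1(M)=0$, this happens if and only if $\alpha$ is exact and $b_p(M)\neq0$.
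\end{corollary}

\begin{proof}
Combine Theorem \ref{thm:generic} with the Hodge theorem for flat bundles.
\end{proof}

\begin{remark}
The argument is local. Hence Theorem \ref{thm:generic} holds, with the same set $\mathcal G$, for all non-flat unitary connections on all Hermitian line bundles over $M$.
\end{remark}

\section{Shigekawa's theorem does not hold in the remaining degrees}

\subsection{Forms of degree one}

We need the following facts about the perturbed energy of maps (see \cite{Uh,EF}). For an integer $q>n/2$, the functional
$$E(\phi)=\int_M\big((1+|d\phi|^2)^q-1\big)\,d\mu_g$$
is of class $C^2$ on $W^{1,2q}(M,\Sp^2)$ and satisfies the Palais--Smale condition, and its critical points are smooth. If $n\ge3$, the Euler--Lagrange equation says that $\phi$ is harmonic for the metric
\begin{equation}\label{eq:conf}
(1+|d\phi|^2)^{2(q-1)/(n-2)}g .
\end{equation}

\begin{theorem}\label{thm:exist}
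Let $\mathcal Z$ be the set of metrics on $M$ that admit a non-closed potential with $b_1^\alpha(M)\ne0$.
\begin{itemize}
\item[(a)] If $b_1(M)\ge2$, then $\mathcal Z$ contains every metric.
\item[(b)] If $n\ge3$, then every conformal class contains a metric that belongs to $\mathcal Z$ and is a limit of interior points of $\mathcal Z$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Two independent harmonic $1$-forms $\theta_1,\theta_2$ with integer periods define a harmonic map $\phi_0:M\to\mathbb T^2=\RR^2/\ZZ^2$. It has rank two somewhere. Otherwise $\theta_2=f\theta_1$ on an open set, where $df\wedge\theta_1=0$ and $\langle df,\theta_1\rangle=0$. Then $f$ is locally constant, which contradicts unique continuation.

Give $\mathbb T^2$ the metric $e^{2\varepsilon\cos2\pi x}(dx^2+dy^2)$, whose curvature is nonzero on a dense set for $\varepsilon\neq0$. For small $\varepsilon$ and each $v\in\mathbb T^2$, the implicit function theorem gives a small $u_v\in C^{2,\gamma}(M,\RR^2)$ of mean zero such that the $L^2$-gradient of the Dirichlet energy at $\phi_0+v+u_v$ is a constant vector. This vector vanishes when $v$ minimizes the energy of $\phi_0+v+u_v$. We obtain a harmonic map that has rank two somewhere, and Theorem \ref{thm:harm}(a) applies.

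(b) By Theorem \ref{thm:harm}(a), it suffices to find null-homotopic harmonic maps to the round $\Sp^2$ that have rank two somewhere.

\emph{Step 1: an essential family of maps.} Choose an odd prime $\ell$ with $k=2\ell-n\ge3$, and put $Y=\Sp^k\times M$. There is a map $\Sp^{2\ell}\to\Sp^3$ on whose mapping cone the Steenrod power $\mathcal P^1:H^3\to H^{2\ell+1}$ modulo $\ell$ is nonzero \cite[Chapter XIII]{To}. Let $f:Y\to\Sp^3$ be its composite with a map $Y\to\Sp^{2\ell}$ of degree one. By naturality, $\mathcal P^1$ is nonzero on $H^3$ of the mapping cone of $f$.

If $f$ were null-homotopic, this cone would be homotopy equivalent to the wedge of $\Sp^3$ and the suspension of $Y$. Then some $x\in H^2(Y;\ZZ/\ell)=H^2(M;\ZZ/\ell)$ would have $x^\ell=\mathcal P^1x\ne0$. This is impossible because $2\ell>n$. So $f$ is essential. By homotopy lifting, so is its composite $\Phi:\Sp^k\times M\to\Sp^2$ with the Hopf map.

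\emph{Step 2: a critical point.} Consider $E$ for the metric $R^2g$, where $R$ is large. Let $c_R$ be the min-max value over all families $\Sp^k\to W^{1,2q}(M,\Sp^2)$ homotopic to $\Phi$. We may take $\Phi$ constant outside a small ball of $Y$, so all maps in these families are null-homotopic. Rescaling this ball by $1/R$ in a chart of $M$ shows that $c_R$ is bounded above independently of $R$.

Also $c_R>0$. Indeed, a map of small energy has an image of small diameter, by Morrey's inequality. If $c_R=0$, then $\Phi$ would be homotopic to $(s,x)\mapsto\Phi(s,x_0)$, which is constant for a suitable $x_0$. The min-max principle therefore gives a nonconstant, null-homotopic critical point $\phi$ with $E(\phi)=c_R$. By \eqref{eq:conf}, it is harmonic for a metric conformal to $g$.

Suppose that $\phi$ has rank at most one everywhere. The harmonic map equation then shows that $\phi$ maps an open set into a great circle. The coordinates of $\phi$ solve the linear equation $\Delta u=|d\phi|^2u$, so by unique continuation $\phi$ maps all of $M$ into this circle. The angular form pulls back to a nonzero harmonic form with periods in $2\pi\ZZ$. Hence $E(\phi)\ge cR^{n-2}$, with $c>0$ depending only on $g$. For large $R$ this is impossible, so $\phi$ has rank two somewhere.

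\emph{Step 3: making $\phi$ nondegenerate.} We describe metrics by the tensor density $\sigma=\sqrt{\det g}\;g^{-1}$, on which the Dirichlet energy depends linearly. Choose a chart $\DD\times W$ in which $\phi$ is the projection to $\DD\subset\Sp^2$. There, harmonicity means $\partial_i\sigma^{ic}+\Gamma^c_{ab}\sigma^{ab}=0$. For any compactly supported symmetric $T^{ab}$, this equation is preserved by adding
$$\dot\sigma^{ab}=\partial_3T^{ab},\qquad\dot\sigma^{3c}=\dot\sigma^{c3}=-\partial_aT^{ac}-\Gamma^c_{ab}T^{ab}.$$
After an arbitrarily small change of this type, there is a relatively compact box $\DD'\times W'$ such that, for each $z\in\DD'$, the matrices $(\sigma^{ab}(z,w))$, $w\in W'$, span all symmetric matrices.

Let $\chi\ge0$ be compactly supported in the chart and positive on this box. The map $\phi$ remains harmonic for $\sigma_t=\sigma+t\chi\sum_j\partial_{w^j}\otimes\partial_{w^j}$. With respect to a fixed measure, its Jacobi operator is $J+tJ'$, where
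$$\langle J'X,X\rangle=\int\chi\,|\partial_wX|^2\,dz\,dw .$$
Both $J$ and $J'$ annihilate the space $\mathfrak k$ of fields $V\circ\phi$, with $V$ a Killing field of $\Sp^2$.

Suppose that $JX=0$ and $\langle J'X,X\rangle=0$. On the box, $X$ is then the pull-back of a vector field $V$ on $\DD'$, and the Jacobi equation reads $\sigma^{ab}(\mathcal L_V\nabla)_{ab}=0$. So $V$ preserves the Levi-Civita connection of $\Sp^2$, and hence its Ricci tensor, which is the metric. Thus $V$ extends to a Killing field, and $X\in\mathfrak k$ by unique continuation. First-order perturbation theory now gives $\ker(J+tJ')=\mathfrak k$ for small $t>0$.

\emph{Step 4: nearby metrics.} Fix such a $t$, and let $\sigma'$ be close to $\sigma_t$. The implicit function theorem gives a map $\phi'$ close to $\phi$ in $C^{2,\gamma}$ and a Killing field $V$ such that the gradient of the $\sigma'$-energy at $\phi'$ equals $V\circ\phi'$. The energy is invariant under rotations of $\Sp^2$, so this gradient is orthogonal to $V\circ\phi'$. Hence it vanishes. Thus $\sigma_t$ is an interior point of $\mathcal Z$.
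\end{proof}

Together with Theorem \ref{thm:generic}(a), this shows that every $M$ of dimension at least three has a nonempty open set of metrics for which the maximum of $b_1^\alpha(M)$ over all non-closed $\alpha$ is exactly one.

\subsection{Forms of degree two in dimension four}

\begin{theorem}\label{thm:K3}
Let $g_0$ be a hyperk\"ahler metric on a K3 surface. Every metric $g$ close to $g_0$ admits a non-closed potential with $b_2^\alpha\ne0$.
\end{theorem}

\begin{proof}
Let $J_j$ and $\kappa_j$, $j=1,2,3$, be the complex structures and K\"ahler forms of $g_0$. For a function $u$, the form $dJ_jdu\wedge\kappa_l$ vanishes if $j\ne l$, and it is a fixed nonzero multiple of $(\Delta_{g_0}u)\,d\mu_{g_0}$ if $j=l$. Fix a nonconstant smooth real function $u_3$ and put
$$\alpha=J_1du_1+J_2du_2+\varepsilon J_3du_3 .$$
For $\varepsilon\ne0$ we have $d\alpha\wedge\kappa_3\not\equiv0$, whatever $u_1$ and $u_2$ are. For the metric $g$, consider the system
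\begin{equation}\label{eq:K3}
d^\alpha f+\delta^\alpha\omega=0,\qquad*(d\alpha\wedge\omega)=c,\qquad\int_Mf\,d\mu_g=0 .
\end{equation}
The unknowns are real functions $u_1,u_2\in C^{2,\gamma}$, a complex function $f\in C^{1,\gamma}$, a complex self-dual $2$-form $\omega\in C^{1,\gamma}$, and $c\in\CC$. We identify the self-dual bundles of $g$ and $g_0$ by projection.

For $g=g_0$ and $\varepsilon=0$, a solution is given by $\omega=\kappa_1+i\kappa_2$, with all other unknowns zero. The linearization there is surjective with finite-dimensional kernel. Indeed, the second equation linearizes to a multiple of $\Delta(\dot u_1+i\dot u_2)$ minus $\dot c$, and $(\dot f,\dot\omega)\mapsto d\dot f+\delta\dot\omega$ is onto because $b_1=0$. So \eqref{eq:K3} has a nearby solution whenever $(g,\varepsilon)$ is close to $(g_0,0)$. This solution is smooth, by elliptic regularity applied alternately to the second equation for $(u_1,u_2)$ and to the first for $(f,\omega)$.

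Applying $\delta^\alpha$ to the first equation gives $\delta^\alpha d^\alpha f=ic$. Since $f$ has mean zero, it follows that $\|d^\alpha f\|_2^2=0$. Hence $\delta^\alpha\omega=0$, and $\omega$ is a zero mode because it is self-dual.
\end{proof}

\section{Magnetic Betti numbers of $3$-manifolds}

For $n=3$ and a non-closed potential, the only magnetic Betti numbers that can be nonzero are $b_1^\alpha=b_2^\alpha$. By Theorem \ref{thm:exist}, one zero mode places no restriction on the topology. Three of them do.

\begin{theorem}\label{thm:three}
Let $n=3$.
\begin{itemize}
\item[(a)] There are a smooth metric and a potential on $M$ with nowhere vanishing field and $b_1^\alpha\ge3$ if and only if $M$ carries a circle action without fixed points and with nonzero Euler number. In this case $b_1^\alpha$ can be made arbitrarily large.
\item[(b)] If $g$ and $\alpha$ are real analytic, $d\alpha\not\equiv0$ and $b_1^\alpha\ge3$, then $M$ is Seifert fibred or a connected sum of lens spaces and copies of $\Sp^1\times\Sp^2$.
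\end{itemize}
\end{theorem}

\begin{proof}
Both parts use the following observation. Let $b_1^\alpha\ge3$, and let $U$ be an open set covered by adapted charts. The curves $z={\rm const}$ foliate $U$. At a point of $U$, the zero modes take their values in a space of dimension two, so a nontrivial one vanishes there. By Proposition \ref{prop:mult}, it vanishes along the entire leaf. By Theorem \ref{thm:baer}, \emph{every leaf has finite length}.

(a) If $F$ vanishes nowhere, we take $U=M$. Then all orbits of the vector field $*F$ are closed. By Epstein's theorem \cite{Ep}, a flow on a closed oriented $3$-manifold whose orbits are all circles has the same orbits as a circle action. If the Euler number were zero, there would be a closed connection form $\eta$, and $\eta\wedge d\alpha$ would be an exact volume form. This is impossible. The converse is the second example in Section \ref{sec:review}.

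(b) \emph{Step 1: a foliation outside a graph.} Locally, write the vector field $*F$ as $fY$, where the components of the analytic field $Y$ have no common factor. The field $Y$ is unique up to a unit. The zero sets of these local fields form a compact analytic set $Z$ of dimension at most one.

Fix a nontrivial zero mode $\omega$, which is analytic by elliptic regularity. By Theorem \ref{thm:baer}, the analytic set $G=Z\cup\{\omega=0\}$ also has dimension at most one. The fields $Y$ define an analytic foliation of $U=M\setminus G$. Its charts are adapted, since $dF=0$ and $Y\lrcorner F=0$.

\emph{Step 2: the leaves are complete.} By Proposition \ref{prop:mult}(b), we can use isothermal coordinates on $\DD$ to obtain $g^{ab}=\Lambda\delta^{ab}$ and $\tau^a=\Lambda X^a(z)$. Let $T$ be the unit tangent field of the leaves, with sign such that $*dz^1=dz^2\wedge T$ and $*dz^2=-dz^1\wedge T$. Differentiating these identities gives $\tau^a=-dz^a(\nabla_TT)$. Hence
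$$\nabla_TT=-\sum\nolimits_aX^a(z)\grad z^a .$$
There is an analytic function $\varrho$ of modulus one, with $T\varrho=i\alpha(T)\varrho$, such that $\varrho\omega$ is the pull-back of a nowhere vanishing form $\omega_\DD$ on $\DD$. After shrinking $\DD$ and multiplying $\varrho$ by a constant, $\theta={\rm Re}(\varrho\omega)$ vanishes nowhere. The forms $\theta$ and $T\times\theta$ are then the pull-back of a coframe on $\DD$. Thus each leaf $\gamma$ in the chart solves
$$\nabla_{\dot\gamma}\dot\gamma=k_1\big(\theta-\langle\theta,\dot\gamma\rangle\dot\gamma\big)+k_2\,\dot\gamma\times\theta,\qquad\dot\varrho=i\alpha(\dot\gamma)\varrho,\qquad\theta={\rm Re}(\varrho\omega),$$
with constants $k_1,k_2$ that depend analytically on $z$.

These equations define an analytic flow on the product of the unit tangent bundle of $M$ with $\Sp^1$, which is compact. Starting on a transversal, we obtain analytic maps $\Psi:\DD\times\RR\to M$ and $\varrho:\DD\times\RR\to\Sp^1$, with $|\partial_t\Psi|=1$. For small $|t|$,
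$$\Psi^*g-(\partial_t\lrcorner\Psi^*g)^2=\lambda\,|dz|^2,\qquad\varrho\,\Psi^*\omega=\omega_\DD,\qquad\partial_t\lrcorner\Psi^*F=0,$$
with some function $\lambda$. By analyticity, these identities hold for all $t$.

If $\lambda$ vanished at a point, the image of $d\Psi$ would be spanned by $\partial_t\Psi$. This vector is annihilated by $\omega$, so $\Psi^*\omega=0$ there, which is false. Hence $\Psi$ is a local diffeomorphism. By the second identity its image avoids the zeros of $\omega$. By the third, $*F$ is locally an analytic multiple of $\Psi_*\partial_t$, so the image avoids $Z$. Therefore $\Psi(z,\cdot)$ is a unit speed parametrization of a leaf in $U$, defined on all of $\RR$.

\emph{Step 3: topology.} The leaves are complete and have finite length, so they are circles. The metric $|\omega|^2g$ induces the transverse metric $|\omega_\DD|^2|dz|^2$, which is invariant under holonomy. So the return map of each leaf is a rotation in normal coordinates. It has finite order, because the nearby leaves are closed. Hence $U$ is Seifert fibred. If $G$ is empty, we are done.

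Otherwise, $G$ is a subcomplex of a triangulation of $M$ \cite{Lo}. So $U$ is homeomorphic to the interior of a compact manifold $X$, and $M$ is the union of $X$ and finitely many handlebodies. The group $\pi_1(U)$ is finitely generated, so the base orbifold of $U$ has finite type. Therefore $U$ is also the interior of a compact Seifert manifold. Compact $3$-manifolds with homeomorphic interiors are homeomorphic \cite{Ed}. Thus $X$ is Seifert fibred, and the handlebodies are solid tori.

Finally, a closed manifold obtained by Dehn filling an oriented Seifert manifold is Seifert fibred, unless a fibre becomes a meridian. In that case it is a connected sum of lens spaces and copies of $\Sp^1\times\Sp^2$ \cite{He}.
\end{proof}

\begin{corollary}
If a closed oriented $3$-manifold admits a hyperbolic metric, then $b_1^\alpha\le2$ for every analytic metric and every non-closed analytic potential.
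\end{corollary}

\begin{proof}
None of the manifolds in Theorem \ref{thm:three}(b) is hyperbolic.
\end{proof}

\begin{example}[Connected sums do occur]
Let $P$ be a disc with $k$ holes. Then $M=\partial(P\times\DD)$ is the connected sum of $k$ copies of $\Sp^1\times\Sp^2$, and $O(2)$ acts on it with quotient $P$. Let $g$ and $\alpha$ be invariant. Each point is fixed by a reflection, so there are no invariant $3$-forms. The index of $d^\alpha+\delta^\alpha$ from invariant odd forms to invariant even forms does not depend on $\alpha$, and it equals $-\chi(P)$. Hence $b_1^\alpha(M)\ge k-1$.
\end{example}

\begin{remark}
We do not know whether $b_1^\alpha=2$ occurs for a non-closed potential on a hyperbolic $3$-manifold, or whether Theorem \ref{thm:three}(b) holds for smooth data. We also do not know whether Theorem \ref{thm:exist}(a) remains true for $n\ge3$ and $b_1(M)\le1$.
\end{remark}

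\appendix

\section{Computation of the rank of the symbol}

\begin{lemma}\label{lem:symbol}
Let $n\ge5$ and $2\le p\le n-2$. On Euclidean $\RR^n$, let $F$ be a real $2$-form of rank $2r>0$, and put $Av=v\lrcorner F$. Let $\omega\ne0$ be a complex $p$-form satisfying \eqref{eq:alg}. Then there is a real unit vector $\xi$ such that the real symmetric endomorphisms $S$ satisfying \eqref{eq:S1} and \eqref{eq:S2} form a subspace of codimension at least $2r+1$.
\end{lemma}

The proof occupies this appendix. We extend the scalar product, $\lrcorner$ and $*$ complex linearly to $\CC^n$. Note that $S\cdot*\psi=-*(S\cdot\psi)$. Replacing $\omega$ by $*\omega$ if necessary, we assume $p\le n/2$.

\subsection{Reduction to a monomial}

Let $\mathcal K$ be the space of $p$-forms satisfying \eqref{eq:alg}. For nonzero $\omega_1,\omega_2\in\mathcal K$ and $\xi\in\CC^n$, consider the complex symmetric $S$ that satisfy \eqref{eq:S2}, and \eqref{eq:S1} for both $\omega_1$ and $\omega_2$. Let $\rho(\omega_1,\omega_2)$ be the maximum over $\xi$ of the codimension of this space. It is attained on a Zariski open set, and hence at a real unit vector.

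For real $S$, condition \eqref{eq:S1} extends to the span of $\omega,\bar\omega,*\omega,*\bar\omega$. So it suffices to prove $\rho\ge2r+1$ for one pair in this span. We take $\omega_1=\omega_2=\omega$, unless $(n,p)=(6,3)$. In that case we take $\psi\pm i*\psi$, where $\psi$ is a nonzero real form in the span. These are eigenvectors of $*$ with opposite eigenvalues.

Write $\RR^n=H_1\oplus\dots\oplus H_s\oplus V$, where $V=\ker A$, $\dim H_j=2m_j$, and $A^2=-\beta_j^2$ on $H_j$ with distinct $\beta_j>0$. The space $\mathcal K$ is the joint kernel of $\sum\beta_jL_j$ and $\sum\beta_jL_j^*$, where $L_j$ is the Lefschetz operator of $H_j$. Iterated brackets of these two operators give $\sum\beta_j^{2k+1}L_j$ and $\sum\beta_j^{2k+1}L_j^*$ for all $k\ge0$. So each $L_j$ and each $L_j^*$ annihilates $\mathcal K$. Hence $q=p-r\ge0$ and
$$\mathcal K=\mathcal P_1\otimes\dots\otimes\mathcal P_s\otimes\Lambda^qV_\CC,\qquad 2q\le\dim V,$$
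where $\mathcal P_j$ is the space of primitive forms of degree $m_j$ on $H_j$.

The group $\prod GL(m_j,\CC)\times SO(V_\CC)$ preserves $F$, the scalar product and $*$. Its representation on $\mathcal P_j$ splits by bidegree into inequivalent irreducible ones. The representation $\Lambda^qV_\CC$ is irreducible or the sum of two inequivalent irreducible ones. So $\mathcal K$ is multiplicity free. By the standard description of the highest weight vectors of these representations \cite{GW}, every line in $\mathcal K$ that is fixed by the standard Borel subgroup is spanned by a form
\begin{equation}\label{eq:model}
\zeta_1\wedge\dots\wedge\zeta_p,\qquad\text{where}\quad F=\sum_{j=1}^pc_j\,\zeta_j\wedge\bar\zeta_j .
\end{equation}
Here $\langle\zeta_j,\zeta_k\rangle=0$, $\langle\zeta_j,\bar\zeta_k\rangle=\delta_{jk}$, and $c_j\ne0$ exactly for $j\le r$.

The function $\rho$ is invariant and lower semicontinuous on $\mathbb P(\mathcal K)\times\mathbb P(\mathcal K)$. By Borel's fixed point theorem, every orbit closure contains a point fixed by the Borel subgroup. We may therefore assume that $\omega_1$ and $\omega_2$ each have the form \eqref{eq:model}. From now on $\omega$ denotes either of them, and $P=\spn(\zeta_1,\dots,\zeta_p)$.

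\subsection{The equations for a monomial}

Any endomorphism of $P$ extends to a symmetric $S$ that preserves $\bar P$ and vanishes on $(P+\bar P)^\perp$. Such an $S$ has $S\cdot\omega=0$ by \eqref{eq:Sdot}, and so it satisfies \eqref{eq:S1}. This proves:
\begin{itemize}
\item[$(\ast)$] If $m$ of the numbers $c_1,\dots,c_r$ coincide, then \eqref{eq:S2} adds at least $m^2-1$ conditions to those given by \eqref{eq:S1} for $\omega$.
\end{itemize}

Let $\xi$ be a generic real unit vector. Choose a basis $\eta_0,\dots,\eta_{p-1}$ of $P$ such that $\eta_0,\dots,\eta_{r-1}$ span the same space as $\zeta_1,\dots,\zeta_r$, and $\langle\xi,\eta_k\rangle=\delta_{k0}$. Then
$$F=\sum_{k=0}^{r-1}\eta_k\wedge\phi_k$$
for a basis $\phi_0,\dots,\phi_{r-1}$ of $\spn(\bar\zeta_1,\dots,\bar\zeta_r)$. Contraction with $\xi$ gives $\phi_0\equiv A\xi$ modulo $P$, so
\begin{equation}\label{eq:ell}
\langle\phi_0,\zeta_j\rangle=c_j\langle\xi,\zeta_j\rangle .
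\end{equation}
Put $P_0=\spn(\eta_1,\dots,\eta_{p-1})$ and $\ell_k=\langle\phi_0,\eta_k\rangle$ for $1\le k\le p-1$. Up to a factor, $\xi\lrcorner\omega$ equals $\omega_0=\eta_1\wedge\dots\wedge\eta_{p-1}$. Let $\omega_0^k$ be the product with $\eta_k$ omitted, with sign such that $\eta_k\wedge\omega_0^k=\omega_0$.

Take $S=S'+a\,\xi\otimes\xi$, where $S'$ is symmetric on $\xi^\perp$. Up to the same factor,
$$\xi\lrcorner(S\cdot\omega)=\tfrac12(\tr S'-a)\,\omega_0-S'^{[p-1]}\omega_0 .$$
Fix a complement $C$ of $P_0$ in $\xi^\perp\cong\CC^n/\CC\xi$. As $S$ varies, the right-hand side runs through all forms
$$\theta=t\,\omega_0+\sum_{k\ge1}v_k\wedge\omega_0^k,\qquad t\in\CC,\quad v_k\in C,\quad\langle v_k,\eta_l\rangle=\langle v_l,\eta_k\rangle .$$
These form a space of dimension
$$D=1+(p-1)(n-p)-\binom{p-1}2 .$$
Let $\kappa$ be the dimension of the subspace on which $F\wedge\xi\wedge\theta=0$. Then the case $\psi=\omega$ of \eqref{eq:S1} gives at least $D-\kappa$ conditions.

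We compute modulo $\xi$. Suppose that $\eta_0$ and $\phi_0$ are independent modulo $P_0$, and choose $C$ to contain them. Separating the terms of $F\wedge\theta$ by their degree in $P_0$ gives, in the exterior algebra of $\CC^n/(\CC\xi+P_0)$,
\begin{equation}\label{eq:ker}
\eta_0\wedge\phi_0\wedge v_k=0\quad(k\ge1),\qquad t\,\eta_0\wedge\phi_0+\sum_{k=1}^{r-1}\phi_k\wedge v_k=0 .
\end{equation}
So $v_k=a_k\eta_0+t_k\phi_0$, and the symmetry condition becomes
\begin{equation}\label{eq:sym}
t_k\ell_l=t_l\ell_k .
\end{equation}

\subsection{The case $2r<n$}

Here $p+r<n$, so $\eta_0,\phi_0,\dots,\phi_{r-1}$ are independent modulo $\CC\xi+P_0$. By \eqref{eq:ker}, $t=0$ and $v_k=0$ for $k<r$. If $q=0$, then $\kappa=0$. If $q\ge1$, then $c_1\ne c_p$, so some $\ell_l$ is nonzero by \eqref{eq:ell}, and \eqref{eq:sym} gives $\kappa\le q+1$.

If $c_1,\dots,c_r$ are not all equal, then $\ell_l\ne0$ for some $l<r$. All $t_k$ then vanish, and $\kappa\le q$. If they are all equal and $r\ge2$, we apply $(\ast)$. Altogether,
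$$\rho\ge D-q\quad\text{if }r\ge2,\qquad\rho\ge D-p\quad\text{if }r=1 .$$
Thus it suffices that $D\ge p+\max(r,2)+1$.

We have $D=n-1$ for $p=2$, $D=2n-6$ for $p=3$, and $D\ge p(p+1)/2$ in general. So $D\ge2p+1$, unless $(n,p)$ is $(6,3)$ or $(5,2)$. For $(6,3)$ we have $D=6$ and $r\le2$, which is enough.

Let $(n,p)=(5,2)$, so that $D=4$ and $D-\kappa\ge2r$. If $c_1=c_2$, we conclude by $(\ast)$. Otherwise $\ell_1\ne0$, and we find one more condition from $\psi=*\omega$. The scalar product has rank two on $\{\xi,\eta_1\}^\perp$, so this space is spanned by null vectors. Choose such a vector $u$ with $\langle u,\eta_0\rangle\ne0$, and put $S=u\otimes u$. Then $S\cdot\omega$ is a nonzero multiple of $u\wedge\eta_1$, which is annihilated by $\xi\lrcorner$. So \eqref{eq:S1} holds for $\psi=\omega$. For $\psi=*\omega$ it reduces to $\langle F,u\wedge\eta_1\rangle=0$. This fails, because
$$\langle F,u\wedge\eta_1\rangle=-\langle A\eta_1,u\rangle=\ell_1\langle\eta_0,u\rangle .$$
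Hence $\rho\ge2r+1$.

\subsection{The case $2r=n$}

Now $r=p\ge3$ and $D=p(p+1)/2$. If all $c_j$ are equal, then $\rho\ge p^2-1\ge2p+1$ by $(\ast)$. Assume that they are not.

Let $x$ be the component of $\xi$ in $\bar P$. We can identify $\CC^n/(\CC\xi+P_0)$ with $\bar P$, and then $\eta_0=-2x$ and $\phi_0=Ax$. These vectors are independent. Choose the basis of $P_0$ so that $\spn(x,Ax)=\spn(\phi_0,\phi_1)$. By \eqref{eq:ker}, $v_k=0$ for $k\ge2$, and $v_1$ determines $t$. Thus $\kappa\le2$. If two of the $c_j$ coincide, $(\ast)$ gives $\rho\ge D+1\ge2p+1$.

Suppose that the $c_j$ are distinct. From the formula for $F$ we get $\langle A^{-1}\phi_k,\eta_l\rangle=\delta_{kl}$. So the annihilator of $\eta_2,\dots,\eta_{p-1}$ in $\bar P$ is $\spn(A^{-1}x,x)$. It does not contain $Ax$, because $A$ has at least three distinct eigenvalues on $\bar P$. Hence $\ell_l\ne0$ for some $l\ge2$. By \eqref{eq:sym}, $t_1=0$ and $\kappa\le1$. For $p\ge4$ this gives $\rho\ge D-1\ge2p+1$.

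It remains to treat $(n,p)=(6,3)$ when the $c_j$ are distinct for both $\omega_1$ and $\omega_2$. Let $P_1$ and $P_2$ be the corresponding isotropic $3$-planes. They are different, since $*$ acts on $\omega_1$ and $\omega_2$ with opposite eigenvalues. The form $S\cdot\omega_j$ depends only on the restriction of $\langle S\cdot,\cdot\rangle$ to $P_j$. So the linear conditions coming from $\omega_j$ span a subspace of ${\rm Sym}^2P_j$ of dimension at least $D-1=5$. The two subspaces intersect inside ${\rm Sym}^2(P_1\cap P_2)$, which has dimension at most three. Therefore
$$\rho\ge5+5-3=2r+1 .$$
This completes the proof of Lemma \ref{lem:symbol}.\qed

\end{document}
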